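\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Gr}{\mathrm{Gr}_{j,n}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ko}{\mathcal{K}^n_{\circ}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\T}{\mathrm{T}}
\begin{document}

\begin{center}
{\Large\bf Projection Functions, Monge--Amp\`ere Measures\\[1mm] and the Fourier Transform}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize\noindent{\bf Abstract.}
The Fourier equation between area measures which Dorrek and Schuster stated as a characterization of $j$-projection bodies in $\R^n$ is shown to be insufficient for every $2\le j\le n-2$. A characterization valid for all $j$ and without regularity assumptions is established in terms of partial Monge--Amp\`ere measures. For smooth bodies and $j\ge3$, it reduces to a pointwise algebraic condition on a single body. As an application, both open problems of Dorrek and Schuster are answered in the negative: for $2\le j\le n-2$, the $j$-projection bodies are nowhere dense even among zonoids.
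\end{quote}

\section{Introduction}

Many questions on sections and projections of convex bodies become transparent when they are expressed through the Fourier transform. A basic instance is Koldobsky's description of $j$-intersection bodies \cite{Kol99,Kol05}. The central $j$-dimensional sections of an origin-symmetric star body $D$ have the same volumes as the orthogonal sections of another such body $M$ precisely when the Fourier transform of $\|\cdot\|_D^{-j}$ is a certain multiple of $\|\cdot\|_M^{j-n}$. A counterpart for hyperplane projections is due to Koldobsky, Ryabogin, and Zvavitch \cite{KRZ}. This article is concerned with projections of intermediate dimension.

Throughout, $n\ge3$, $1\le j\le n-1$, and $k=n-j$. We write $\Gr$ for the Grassmannian of $j$-dimensional subspaces of $\R^n$, $\mathcal K_s^n$ for the origin-symmetric convex bodies, and $\Ko$ for those among them with non-empty interior.

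\medskip
\noindent{\bf Definition} (\cite{DS}) \emph{For $K,L\in\Ko$, the body $K$ is the \emph{$j$-projection body} of $L$ if
\[\vol_j(K|F)=\vol_k(L|F^\bot)\qquad\text{for every }F\in\Gr.\]
The closure in the Hausdorff metric of the set of all such $K$ is denoted by $\mathcal P_s^n(j)$.}
\medskip

Polytopes with this property for all $j$ were studied by McMullen \cite{McM}, Schnell \cite{Schnell}, and Schneider \cite{Sch96}. The theory for a single $j$ was begun by Dorrek and Schuster \cite{DS}. To state their main theorem, we extend the area measure $S_j(K,\cdot)$ homogeneously to $\R^n$, putting
\[d\Phi_j(K)(ru)=\binom{n-1}{j}\,r^{n-1-j}\,dr\,dS_j(K,u),\qquad r>0,\ u\in\Sp,\]
and we use the Fourier transform with kernel $e^{-2\pi i\,z\cdot w}$. In this normalization, \cite[Theorem 2]{DS} asserts that $K$ is the $j$-projection body of $L$ if and only if
\begin{equation}\label{scalar}
\widehat{\Phi_j(K)}=\Phi_k(L).
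\end{equation}
(Numbered statements of \cite{DS} refer to the arXiv version.)

Equation \eqref{scalar} is indeed necessary, and it is sufficient for $j=1$ and $j=n-1$. Our first result shows that it is insufficient in every other case.

\begin{satz}\label{thmA}
Let $2\le j\le n-2$. For all sufficiently small $t\ne0$,
\[h(z)=|z|+t\,|z|^{-3}\,\mathrm{Re}\big[(z_1+iz_2)^3(z_{n-1}-iz_n)\big]\]
is the support function of a zonoid $K_t$ of class $C_+^\infty$ with the following properties:
\begin{enumerate}
\item[(a)] there is a body $L_t\in\Ko$ of class $C_+^\infty$ such that $(K_t,L_t)$ satisfies \eqref{scalar};
\item[(b)] $K_t$ is not the $j$-projection body of any convex body.
\end{enumerate}
\end{satz}

The gap in \cite{DS} lies in the first step of the proof. There, the defining identity is recovered from a Radon transform of it by a uniqueness theorem for two $j$th projection functions. However, $F\mapsto\vol_k(L|F^\bot)$ is not known at that point to be a $j$th projection function. The conditions in \cite[Theorem 3 and Corollary 4]{DS} are shown there to be equivalent to \eqref{scalar}, so they are not sufficient either.

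The remedy is to keep more of the Hessian of the support function $h_K$. If $h_K$ is smooth, then the density of $\Phi_j(K)$ is the sum of the principal $j\times j$ minors of $D^2h_K$. A single minor $\det(D^2h_K|_F)$, $F\in\Gr$, makes sense for every convex body as a non-negative measure $\M_F(K)$ on $\R^n$, the \emph{partial Monge--Amp\`ere measure} (see Section 3). Our main result is the following.

\begin{satz}\label{thmB}
Let $1\le j\le n-1$ and $K,L\in\Ko$. The following are equivalent:
\begin{enumerate}
\item[(i)] $K$ is the $j$-projection body of $L$;
\item[(ii)] $\widehat{\M_F(K)}=\M_{F^\bot}(L)$ for every $F\in\Gr$;
\item[(iii)] the pair $(TK,T^{-\T}L)$ satisfies \eqref{scalar} for every $T\in\mathrm{SL}(n)$.
\end{enumerate}
It suffices to check \emph{(ii)} on a finite set of subspaces which depends only on $n$ and $j$.
\end{satz}

Summing (ii) over the coordinate subspaces gives \eqref{scalar}. Thus, Theorem \ref{thmB} strengthens the valid half of \cite[Theorem 2]{DS} and replaces the other half. The closest earlier result is that of Faifman and Wannerer \cite{FW}, who identified the Alesker--Fourier transform of valuations with the Fourier transform of homogeneous differential forms. For smooth bodies, (ii) may be viewed as the form their description takes for mixed volumes. Our proof does not use valuations.

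Koldobsky's theorem is useful because it decides from $D$ alone whether $M$ exists. An equation such as \eqref{scalar} would leave a Christoffel--Minkowski problem to be solved for $L$. For smooth bodies, the additional information in (ii) removes this step. Let $*:\wedge^j\R^n\to\wedge^k\R^n$ be the Hodge star and define, by taking Fourier transforms entry by entry,
\[\Theta_K=*\,\big(\wedge^jD^2h_K\big)^{\wedge}\,*^{-1}.\]
This is a smooth field of symmetric operators on $\wedge^k\R^n$, defined on $\R^n\setminus\{o\}$.

\begin{satz}\label{thmC}
Let $2\le j\le n-2$, let $K\in\Ko$ have a support function which is $C^\infty$ on $\R^n\setminus\{o\}$, and consider the condition
\begin{enumerate}
\item[(R)] for every $z\ne o$, there is a symmetric positive semidefinite matrix $H(z)$ with kernel $\R z$ such that $\Theta_K(z)=\wedge^kH(z)$.
\end{enumerate}
If \emph{(R)} holds, then $H$ is unique and smooth. For $j\ge3$, $K$ is the $j$-projection body of a body $L$ of class $C_+^\infty$ if and only if \emph{(R)} holds. For $j=2$, this is the case if and only if \emph{(R)} holds and $\partial_aH_{bc}=\partial_bH_{ac}$ for all $a,b,c$; the second condition cannot be omitted. In both cases, $D^2h_L=H$.
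\end{satz}

Finally, let $\mathcal Z_s^n$ be the class of origin-symmetric zonoids. Let $\mathcal K_s^n(j)\supseteq\mathcal Z_s^n$ be Weil's class \cite{Weil} of bodies in $\mathcal K^n_s$ whose $j$th projection function is the cosine transform of a non-negative measure on $\Gr$. Dorrek and Schuster asked whether these classes are contained in $\mathcal P_s^n(j)$, and they found a body in $\mathcal P_s^4(2)\setminus\mathcal K_s^4(2)$. We settle these inclusions in all dimensions.

\begin{satz}\label{thmD}
Let $2\le j\le n-2$.
\begin{enumerate}
\item[(a)] $\mathcal P_s^n(j)\cap\mathcal Z_s^n$ is nowhere dense in $\mathcal Z_s^n$, and $\mathcal P_s^n(j)$ is nowhere dense in $\mathcal K_s^n$. In particular, neither $\mathcal Z_s^n$ nor $\mathcal K_s^n(j)$ is contained in $\mathcal P_s^n(j)$.
\item[(b)] There is a convex body of revolution in $\mathcal P_s^n(j)\setminus\mathcal K_s^n(j)$.
\end{enumerate}
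\end{satz}

Sections 2 and 3 contain background material, and Theorems \ref{thmA}--\ref{thmC} are proved in Section 4. In Section 5, we show that \eqref{scalar} does suffice for bodies of revolution and for polytopes. Section 6 contains the proof of Theorem \ref{thmD} and two questions that we could not answer.

\section{Background Material from Harmonic Analysis}

We refer to \cite{Groemer,Kol05} and \cite[Section 2]{DS} for the facts collected here. If $\lambda_F$ is Lebesgue measure on a subspace $F$, then $\widehat{\lambda_F}=\lambda_{F^\bot}$. For a tempered distribution $\nu$ and $T\in\mathrm{SL}(n)$, we have $\widehat{\nu\circ T}=\widehat\nu\circ T^{-\T}$.

An even distribution on $\R^n$ which is homogeneous of degree $-j$ has the form $r^{-j}f(u)$ for a unique even distribution $f$ on $\Sp$, its \emph{spherical part}. Its Fourier transform is even and homogeneous of degree $-k$. On spherical parts, the Fourier transform preserves smoothness and acts by a real scalar on the spherical harmonics of each even degree, the scalar for degree $0$ being positive. In the notation of \cite{DS}, this operator is $(2\pi)^{-k}\mathbf F_{-j}$. Since $\binom{n-1}{k}=\frac jk\binom{n-1}{j}$, equation \eqref{scalar} is therefore the equation
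\[\mathbf F_{-j}S_j(K,\cdot)=\frac{(2\pi)^kj}{k}\,S_k(L,\cdot)\]
of \cite[Theorem 2]{DS}.

The cosine transform $(\mathrm Cf)(u)=\int_{\Sp}|u\cdot v|f(v)\,dv$ acts by a non-zero scalar on the spherical harmonics of each even degree. We let it act on even homogeneous distributions through their spherical parts. It is then injective and commutes with the Fourier transform.

For a finite signed measure $\varrho$ on $\Gr$, put
\[\mathrm R\varrho=\int_{\Gr}\lambda_F\,d\varrho(F),\qquad \mathrm R^\bot\varrho=\int_{\Gr}\lambda_{F^\bot}\,d\varrho(F).\]
These two measures are Fourier transforms of each other. We identify a continuous function $g$ on $\Gr$ with $g\,dF$, where $dF$ always denotes an invariant probability measure. The spherical parts of $\mathrm Rg$ and $\mathrm R^\bot g$ are the continuous functions
\begin{equation}\label{radon}
u\mapsto\frac{j\kappa_j}{n\kappa_n}\int_{F\ni u}g(F)\,dF,\qquad u\mapsto\frac{k\kappa_k}{n\kappa_n}\int_{F\subseteq u^\bot}g(F)\,dF,
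\end{equation}
respectively, where $\kappa_m$ is the volume of the $m$-dimensional unit ball.

Let $P_F$ be the orthogonal projection onto $F$. Fix $e\in\Sp$ and put $s(F)=|P_Fe|^2$. The image of $dF$ under $s$ has support $[0,1]$.

\begin{lem}\label{zonal}
If $\mathrm R\varrho=0$ or, equivalently, $\mathrm R^\bot\varrho=0$, then the image of $\varrho$ under $s$ vanishes.
\end{lem}

\begin{proof}
The integral of $(z\cdot e)^{2m}e^{-\pi|z|^2}$ with respect to $\lambda_F$ is $c_ms(F)^m$ with $c_m>0$. Hence, all moments of the image measure vanish.
\end{proof}

\section{Area Measures and Monge--Amp\`ere Measures}

Our reference for convex bodies is \cite{Sch14}. The measure $S_j(K,\cdot)$ depends weakly continuously on $K$. By the Aleksandrov--Fenchel--Jessen theorem, it determines a body with non-empty interior up to translation. The Cauchy--Kubota formula states that
\[\int_{F\subseteq u^\bot}\vol_j(K|F)\,dF=\frac{\kappa_j}{2\kappa_{n-1}}\int_{\Sp}|u\cdot v|\,dS_j(K,v).\]
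By \eqref{radon}, for $K\in\mathcal K^n_s$ it can be written as
\begin{equation}\label{kubota}
\mathrm R^\bot\vol_j(K|\,\cdot\,)=\gamma\,\mathrm C\,\Phi_j(K),\qquad \gamma=\frac{j!\,k!\,\kappa_j\kappa_k}{2\,n!\,\kappa_n\kappa_{n-1}}.
\end{equation}
Note that $\gamma$ is symmetric in $j$ and $k$. For a polytope $P$,
\begin{equation}\label{poly}
\Phi_j(P)=\sum_A\vol_j(A)\,\mathcal H^k|_{N(P,A)},
\end{equation}
where $A$ runs through the $j$-faces of $P$ and $N(P,A)$ is the normal cone at $A$. We also need the following two results.

\begin{prop}[Goodey and Schneider \cite{GS}]\label{gs}
If $L\in\Ko$ and the support of $\Phi_k(L)$ lies in finitely many subspaces of dimension $n-k$, then $L$ is a polytope.
\end{prop}

\begin{prop}[Firey \cite{Firey}]\label{firey}
Let $j\le n-2$, $f\in C[-1,1]$, and $I(t)=\int_t^1\tau f(\tau)(1-\tau^2)^{\frac{n-3}2}d\tau$. If $I(-1)=0$ and
\[0<(n-1-j)I(t)<f(t)(1-t^2)^{\frac{n-1}2}\qquad\text{for }|t|<1,\]
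then $f(u\cdot e)$ is the density of $S_j(K,\cdot)$ for a strictly convex body of revolution $K$ with axis $e$.
\end{prop}

Firey's conditions hold if $f$ is even and positive with $\min f>\frac{n-1-j}{n-1}\max f$. Indeed, in this case $0<I(t)=I(|t|)\le\max f\cdot(1-t^2)^{\frac{n-1}2}/(n-1)$. By uniqueness, $K$ may then be taken origin-symmetric.

\medskip
The Monge--Amp\`ere measure of a finite convex function on a subspace assigns to a Borel set the volume of its image under the subdifferential. It has density $\det D^2$ for $C^2$ functions and is weakly continuous under locally uniform convergence \cite[Chapter 1]{Gut}. For $F\in\Gr$ and $y\in F^\bot$, let $\mu_{K,y}$ be the Monge--Amp\`ere measure of $x\mapsto h_K(x+y)$ on $F$. This function differs from $h_{K|F}$ by a bounded amount, so its subgradients fill $K|F$ up to boundary points. Hence,
\begin{equation}\label{mass}
\mu_{K,y}(F)=\vol_j(K|F)\qquad\text{for every }y\in F^\bot.
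\end{equation}
By the homogeneity of $h_K$, the measure $\mu_{K,\varepsilon y}$, $\varepsilon>0$, is the image of $\mu_{K,y}$ under $x\mapsto\varepsilon x$.

\medskip
\noindent{\bf Definition} \emph{The \emph{partial Monge--Amp\`ere measure} $\M_F(K)$ on $\R^n$ is defined by}
\[\int_{\R^n}\phi\,d\M_F(K)=\int_{F^\bot}\int_F\phi(x+y)\,d\mu_{K,y}(x)\,dy.\]

This measure is homogeneous of degree $-j$, hence tempered, and it is even if $K\in\mathcal K^n_s$. If $h_K$ is $C^2$ away from the origin and $\xi$ is a unit simple $j$-vector of $F$, then its density is
\begin{equation}\label{density}
\det(D^2h_K|_F)=\langle(\wedge^jD^2h_K)\xi,\xi\rangle=\mathrm{tr}\big(\wedge^jP_F\circ\wedge^jD^2h_K\big).
\end{equation}

\begin{lem}\label{ma}
Let $K,L\in\mathcal K^n_s$. Fix an orthonormal basis and let $F_I$, $|I|=j$, be its coordinate subspaces.
\begin{enumerate}
\item[(a)] $\sum_I\M_{F_I}(K)=\Phi_j(K)$.
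\item[(b)] If $T=\mathrm{diag}(t_1,\dots,t_n)$ with $t_i>0$ and $\det T=1$, then $\M_{F_I}(TK)=t_I^2\,\M_{F_I}(K)\circ T$, where $t_I=\prod_{i\in I}t_i$.
\item[(c)] If $F_i\in\Gr$ and $\sum_ic_i\wedge^j\!P_{F_i}=0$, then $\sum_ic_i\M_{F_i}(K)=0$ and $\sum_ic_i\M_{F_i^\bot}(L)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{mass} and dominated convergence, $\int\phi\,d\M_F(K)$ is continuous in $K$ for every compactly supported continuous $\phi$. So we may assume that the bodies are of class $C^\infty_+$. The density of $\Phi_j(K)$ is then the $j$th elementary symmetric function of $D^2h_K$, which gives (a). Part (b) follows from $D^2h_{TK}(z)=T\,D^2h_K(Tz)\,T$. Part (c) follows from \eqref{density} and $\wedge^kP_{F^\bot}=*(\wedge^jP_F)*^{-1}$.
\end{proof}

\section{Proof of the Main Results}

We first determine what \eqref{scalar} says about projections. The following is the part of \cite[Theorem 2]{DS} that is established there. We include a short proof.

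\begin{prop}\label{average}
Let $K,L\in\Ko$ and $\delta(F)=\vol_j(K|F)-\vol_k(L|F^\bot)$. Then \eqref{scalar} holds if and only if $\mathrm R\delta=0$.
\end{prop}

\begin{proof}
Take the Fourier transform of \eqref{kubota} and subtract the formula \eqref{kubota} for $L$ and $k$. This gives $\mathrm R\delta=\gamma\,\mathrm C\big(\widehat{\Phi_j(K)}-\Phi_k(L)\big)$, and $\mathrm C$ is injective.
\end{proof}

By \eqref{radon}, $\mathrm R$ is injective for $j=1$ and $\mathrm R^\bot$ is injective for $j=n-1$. Hence, \eqref{scalar} is sufficient in these two cases.

\begin{proof}[Proof of Theorem \ref{thmB}]
(i) $\Rightarrow$ (iii). By Proposition \ref{average}, it is enough to show that (i) passes to $(TK,T^{-\T}L)$, which is \cite[Theorem 5.1]{DS}. Here is the argument. For a simple $j$-vector $\xi$ spanning $F$, put $p_K(\xi)=|\xi|\,\vol_j(K|F)$. If $\xi=u_1\wedge\dots\wedge u_j$, this is the volume of $\{(z\cdot u_1,\dots,z\cdot u_j):z\in K\}$, so $p_{TK}(\xi)=p_K(T^\T\xi)$. Statement (i) means that $p_K(\xi)=p_L(*\xi)$ for all $\xi$. Since $*T^\T\xi=T^{-1}{*\xi}$ for $T\in\mathrm{SL}(n)$, we obtain $p_{TK}(\xi)=p_L(T^{-1}{*\xi})=p_{T^{-\T}L}(*\xi)$.

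(iii) $\Rightarrow$ (ii). Choose an orthonormal basis for which $F$ is a coordinate subspace, and let $T$ be as in Lemma \ref{ma} (b). Note that $t_{I^c}^{-2}=t_I^2$. By Lemma \ref{ma} (a) and (b), equation \eqref{scalar} for $(TK,T^{-1}L)$ reads
\[\sum_It_I^2\,\widehat{\M_{F_I}(K)}\circ T^{-1}=\sum_It_I^2\,\M_{F_I^\bot}(L)\circ T^{-1}.\]
Consequently,
\[\sum_It_I^2\Big(\widehat{\M_{F_I}(K)}-\M_{F_I^\bot}(L)\Big)=0\]
whenever $t_1\cdots t_n=1$. By homogeneity, this holds for all positive $t_i$. Since the monomials $t_I^2$ are linearly independent, each bracket vanishes.

(ii) $\Rightarrow$ (i). For $x\in F$, $y\in F^\bot$, and $\varepsilon>0$, let
\[\phi_\varepsilon(x+y)=e^{-\pi(\varepsilon^2|x|^2+|y|^2)},\quad\text{so that}\quad\widehat{\phi_\varepsilon}(x+y)=\varepsilon^{-j}e^{-\pi(\varepsilon^{-2}|x|^2+|y|^2)}.\]
By (ii), $\int\phi_\varepsilon\,d\M_F(K)=\int\widehat{\phi_\varepsilon}\,d\M_{F^\bot}(L)$. Substituting $\varepsilon x$ for $x$ on the right and using the scaling property of $\mu_{L,x}$, we get
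\[\int_{F^\bot}\!e^{-\pi|y|^2}\!\int_Fe^{-\pi\varepsilon^2|x|^2}d\mu_{K,y}(x)\,dy=\int_Fe^{-\pi|x|^2}\!\int_{F^\bot}\!e^{-\pi\varepsilon^2|y|^2}d\mu_{L,x}(y)\,dx.\]
As $\varepsilon\to0$, monotone convergence and \eqref{mass} yield $\vol_j(K|F)=\vol_k(L|F^\bot)$.

For the last assertion, choose finitely many $F_i$ such that the $\wedge^jP_{F_i}$ span the space $\mathcal B_j=\mathrm{span}\{\wedge^jP_F:F\in\Gr\}$, and apply Lemma \ref{ma} (c).
\end{proof}

Next we construct the counterexample. To separate the two projection functions, we use a differential operator of the type introduced by John \cite{John} to describe ranges of Radon transforms.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $F=\mathrm{span}\{e_1,\dots,e_j\}$ and $E=F^\bot$. Write $z=x+y$ with $x\in F$ and $y\in E$, and label the coordinates of $y$ so that $y_1=z_{n-1}$ and $y_2=z_n$. This is possible since $j,k\ge2$. With $q_1+iq_2=(x_1+ix_2)^3$, we have
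\[h(z)=|z|+t|z|^{-3}q(z),\qquad q(z)=q_1(x)y_1+q_2(x)y_2.\]
The polynomial $q$ is harmonic of degree $4$. Hence, on $\Sp$, $h=\mathrm C(c_0+c_4tq)$ with constants $c_0>0$ and $c_4$. For small $t$, it follows that $K_t$ is a zonoid of class $C^\infty_+$. It is invariant under the group $\Gamma$ generated by $-\mathrm{Id}$ and the rotation $\vartheta$ by $2\pi/3$ in the $(x_1,x_2)$-plane.

\smallskip
(a) The spherical part $f_t$ of $\widehat{\Phi_j(K_t)}$ is a polynomial in $t$ whose coefficients are smooth $\Gamma$-invariant functions, and $f_0$ is a positive constant. We have to solve
\[\sigma_k(\nabla^2g+g\,\mathrm{Id})=f_t\quad\text{on }\Sp,\]
where $\sigma_k$ is the $k$th elementary symmetric function. For $t=0$, a positive constant $r$ is a solution. Fix $0<\alpha<1$ and regard the left side as a smooth map from $\Gamma$-invariant $C^{4,\alpha}$ functions to $\Gamma$-invariant $C^{2,\alpha}$ functions. Its derivative at $r$ is $\binom{n-2}{k-1}r^{k-1}(\Delta+n-1)$. This is an isomorphism, because the kernel of the self-adjoint elliptic operator $\Delta+n-1$ consists of odd functions.

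The inverse function theorem gives $\Gamma$-invariant solutions $g_t$ for small $t$, with $g_t\to r$ in $C^{4,\alpha}$ as $t\to0$. They are smooth by Schauder theory. Thus, $g_t$ is the support function of a $\Gamma$-invariant body $L_t$ of class $C_+^\infty$, and \eqref{scalar} holds.

\smallskip
(b) Suppose that $K_t$ is the $j$-projection body of some $L$. By Proposition \ref{average}, $\Phi_k(L)=\Phi_k(L_t)$, and hence $L=L_t$.

For a linear map $X:F\to E$ with matrix $(X_{ab})$, let $K^X\subseteq F$ and $L^X\subseteq E$ be the convex bodies with support functions
\[x\mapsto h(x+Xx)\qquad\text{and}\qquad y\mapsto h_L(y-X^\T y).\]
The graph $G$ of $X$ has orthogonal complement $\{y-X^\T y:y\in E\}$. Moreover,
\begin{align*}
\vol_j(K^X)&=\det(\mathrm{Id}+X^\T X)^{1/2}\,\vol_j(K_t|G),\\
\vol_k(L^X)&=\det(\mathrm{Id}+XX^\T)^{1/2}\,\vol_k(L|G^\bot).
\end{align*}
The two determinants are equal, so
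\begin{equation}\label{graph}
\vol_j(K^X)=\vol_k(L^X)\qquad\text{for all }X.
\end{equation}
We apply to both sides the operator
\[J=\left.\left(\frac{\partial^2}{\partial X_{11}\partial X_{22}}-\frac{\partial^2}{\partial X_{12}\partial X_{21}}\right)\right|_{X=0}.\]

Let $\mathbb S_F$ be the unit sphere of $F$. Mixed volume in $F$ extends to a continuous symmetric $j$-linear form $V$ on $C^2(\mathbb S_F)$, and
\begin{equation}\label{mixed}
V(f,g,1,\dots,1)=\frac1j\int_{\mathbb S_F}\Big(fg-\frac{\nabla f\cdot\nabla g}{j-1}\Big).
\end{equation}
At $X=0$, the derivative of $h(x+Xx)$ with respect to $X_{ab}$ is $x_bw_a$, where $w_a=(\partial h/\partial y_a)|_{\mathbb S_F}$. The second derivative with respect to $X_{ab}$ and $X_{cd}$ is $x_bx_d\,\partial^2h/\partial y_a\partial y_c$, so $J$ annihilates $h(x+Xx)$. By the product rule,
\begin{equation}\label{john}
\frac{J\,\vol_j(K^X)}{j(j-1)}=V(x_1w_1,x_2w_2,h[j-2])-V(x_2w_1,x_1w_2,h[j-2]),
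\end{equation}
where $h[j-2]$ stands for $j-2$ copies of $h|_{\mathbb S_F}$.

The same computation applies to $L^X$, with $w_1,w_2$ replaced by the restrictions of $-\partial h_L/\partial x_1$ and $-\partial h_L/\partial x_2$ to $\mathbb S_E$. The rotation $\vartheta$ preserves $L$ and fixes $E$ pointwise. It therefore fixes $\nabla h_L(y)$ for every $y\in\mathbb S_E$, and so both restrictions vanish. Thus,
\[J\,\vol_k(L^X)=0.\]

For $K_t$, we have $h=1$ and $w_a=tq_a$ on $\mathbb S_F$. Put $\Lambda=x_1\partial_2-x_2\partial_1$, so that $\Lambda q_1=-3q_2$ and $\Lambda q_2=3q_1$. For spherical gradients, $x_1\nabla x_2-x_2\nabla x_1$ is the vector field $\Lambda$. Hence,
\begin{align*}
\nabla(x_1q_1)\cdot\nabla(x_2q_2)-\nabla(x_2q_1)\cdot\nabla(x_1q_2)&=q_2\Lambda q_1-q_1\Lambda q_2\\
&=-3(x_1^2+x_2^2)^3.
\end{align*}
When \eqref{mixed} is inserted into \eqref{john}, the terms without derivatives cancel, and we obtain
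\[J\,\vol_j(K^X)=3t^2\int_{\mathbb S_F}(x_1^2+x_2^2)^3>0.\]
This contradicts \eqref{graph}.
\end{proof}

The next proof is modelled on Thomas's theorem \cite{Thomas} that the Gauss equations of a hypersurface imply the Codazzi equations when the second fundamental form has rank at least four. We encode matrices as forms in the manner of \cite{Lag}.

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $A=\wedge^jD^2h_K$ and $\Theta=\Theta_K$. Then $\Theta$ is even and homogeneous of degree $-k$. By \eqref{density} and Theorem \ref{thmB}, $K$ is the $j$-projection body of a body $L$ of class $C^\infty_+$ if and only if $\Theta(z)-\wedge^kD^2h_L(z)$ is orthogonal, in the trace inner product, to the space $\mathcal B_k$ for all $z\ne o$. By the spectral theorem, $\mathcal B_m$ contains $\wedge^mS$ for every symmetric matrix $S$. Since also $*\mathcal B_j*^{-1}=\mathcal B_k$, the difference lies in $\mathcal B_k$. So the condition is equivalent to
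\begin{equation}\label{tensor}
\Theta=\wedge^kD^2h_L.
\end{equation}
This proves that the stated conditions are necessary.

Now assume (R), and let $W=z^\bot$. If $H|_W=\exp Y$, then $\log(\Theta|_{\wedge^kW})$ is the derivation induced by $Y$ on $\wedge^kW$. Since $1\le k<\dim W$, this derivation is an injective linear function of $Y$. Hence, $H$ is unique and smooth. By uniqueness, it is even and homogeneous of degree $-1$.

We claim that for $j\ge3$ the tensor $C_{abc}=\partial_aH_{bc}-\partial_bH_{ac}$ vanishes. Since $D^2h_K(z)z=0$, the interior product $\iota_z(A(z)\xi)$ is zero for every constant $\xi\in\wedge^j\R^n$. Taking Fourier transforms gives $\sum_a\iota_{e_a}\partial_a\widehat A\xi=0$. After applying $*$, this says that the $k$-form $\Theta\beta$ is closed for every constant $\beta\in\wedge^k\R^n$.

Adjoin to $dz_1,\dots,dz_n$ further anticommuting generators $\eta_1,\dots,\eta_n$ with $d\eta_b=0$, and put $\omega=\sum_{a,b}H_{ab}\,dz_a\wedge\eta_b$. Then
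\[\omega^k=\pm k!\sum_{I,I'}\Theta_{II'}\,dz_I\wedge\eta_{I'}\]
is closed, so
\begin{equation}\label{lef}
d\omega\wedge\omega^{k-1}=0.
\end{equation}
The coefficients of $d\omega$ are the $C_{abc}$. Differentiating $Hz=0$ and using Euler's relation, we find
\[\sum_az_aC_{abc}=-H_{bc}+H_{bc}=0,\qquad\sum_cz_cC_{abc}=-H_{ba}+H_{ab}=0.\]
Thus, at the point $z$, both $\omega$ and $d\omega$ belong to the exterior algebra of $W\oplus W$. On this space of dimension $2(n-1)$, the form $\omega$ is symplectic. By the linear Lefschetz theorem \cite[Proposition 1.2.30]{Huy}, multiplication by $\omega^{n-4}$ is injective on $3$-forms. For $j\ge3$ we have $k-1\le n-4$, so \eqref{lef} gives $d\omega=0$, as claimed.

In both cases, then, $H$ is symmetric and satisfies $C_{abc}=0$ on the simply connected set $\R^n\setminus\{o\}$. Hence, $H=D^2g$ for a smooth function $g$, which we may replace by its even part. Since $Hz=0$, the function $z\cdot\nabla g-g$ is constant. After adding a constant, $g$ is homogeneous of degree $1$. Its Hessian is positive definite on $z^\bot$, so $g=h_L$ for a body $L\in\Ko$ of class $C^\infty_+$, and \eqref{tensor} holds.

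It remains to see that (R) alone does not suffice for $j=2$. Take $K=K_t$ from Theorem \ref{thmA}. For constant $\xi$, the $2$-form $A\xi$ is closed away from the origin. Its differential is homogeneous of degree $-3>-n$, and therefore vanishes on all of $\R^n$. Taking Fourier transforms gives $\iota_z(\Theta(z)\beta)=0$ for all $\beta$, so the symmetric operator $\Theta(z)$ has its range in $\wedge^{n-2}W$. It is positive definite there for $t=0$, by \eqref{tensor} for a pair of balls, and hence for all small $t$. Every positive definite operator on $\wedge^{n-2}W$ has the form $\wedge^{n-2}H$ with $H$ positive definite on $W$, because $\dim W=n-1$. So $K_t$ satisfies (R), although it is not a $2$-projection body.
\end{proof}

\section{Bodies of Revolution and Polytopes}

In this section we show that \eqref{scalar} is sufficient for two classes of bodies. The first result justifies the uses of \eqref{scalar} in \cite[Example 5.2 (f) and Theorem 6.3]{DS}.

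\begin{prop}\label{revolution}
If $K,L\in\Ko$ satisfy \eqref{scalar} and $K$ is a body of revolution, then $K$ is the $j$-projection body of $L$.
\end{prop}

\begin{proof}
Let $e$ be the axis of $K$. By \eqref{scalar}, $\Phi_k(L)$ is invariant under the stabilizer of $e$ in $\mathrm O(n)$, and by uniqueness so is $L$. Hence, $\delta(F)$ is a continuous function of $s(F)$. By Proposition \ref{average} and Lemma \ref{zonal}, it vanishes.
\end{proof}

The second result sharpens \cite[Theorem 5.3]{DS}, according to which a polytope can only be paired with a polytope with orthogonal faces.

\begin{theorem}\label{polytopes}
Let $P,L\in\Ko$, where $P$ is a polytope. The following are equivalent:
\begin{enumerate}
\item[(i)] $P$ is the $j$-projection body of $L$;
\item[(ii)] $(P,L)$ satisfies \eqref{scalar};
\item[(iii)] $L$ is a polytope, and there are finitely many $F\in\Gr$ and numbers $a_F>0$ such that
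\[\Phi_j(P)=\sum_Fa_F\lambda_{F^\bot}\qquad\text{and}\qquad\Phi_k(L)=\sum_Fa_F\lambda_F.\]
\end{enumerate}
\end{theorem}

By \eqref{poly}, the first equation in (iii) means that all $j$-faces of $P$ parallel to $F$ have volume $a_F$, that their normal cones cover $F^\bot$, and that there are no other $j$-faces.

\begin{proof}
We already know that (i) implies (ii). Assume (ii). By \eqref{poly}, $\Phi_j(P)=\sum_Ff_F\lambda_{F^\bot}$, where $F$ runs through the directions of the $j$-faces and $f_F$ is a bounded function on $F^\bot$, homogeneous of degree $0$.

Fix $F$. The function $g_\varepsilon(z)=e^{-\pi|P_Fz|^2/\varepsilon^2}$ is the Fourier transform of a Gaussian measure on $F$, and $\widehat{\Phi_j(P)}\ge0$. Hence, $g_\varepsilon\Phi_j(P)$ has a non-negative Fourier transform. So does its limit as $\varepsilon\to0$, which is $f_F\lambda_{F^\bot}$ by dominated convergence. Therefore, the Fourier transform of $f_F$ on $F^\bot$ is a non-negative, locally finite measure. It is homogeneous of degree $-k=-\dim F^\bot$, so it gives the same mass to all balls centred at the origin. It is thus a multiple of the Dirac measure, and $f_F$ is a constant $a_F$ almost everywhere. Now \eqref{scalar} gives the formula for $\Phi_k(L)$, and $L$ is a polytope by Proposition \ref{gs}.

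Assume (iii), and let $G\in\Gr$. The subdifferential of $x\mapsto h_P(x+y)$ at $x\in G$ is the projection onto $G$ of the face of $P$ with outer normal $x+y$. For almost all $y\in G^\bot$, the flat $y+G$ misses every normal cone of dimension less than $k$. It also misses $F^\bot$ if $\cos(F,G)=0$, and otherwise meets $F^\bot$ in exactly one point. Hence, \eqref{mass} gives
\[\vol_j(P|G)=\sum_Fa_F|\cos(F,G)|.\]
In the same way, $\vol_k(L|G^\bot)=\sum_Fa_F|\cos(F^\bot,G^\bot)|$, and the two sums agree.
\end{proof}

\section{From Zonoids to $j$-Projection Bodies}

We first note that the closure in the definition of $\mathcal P_s^n(j)$ adds no body with interior points.

\begin{lem}\label{closed}
Every $K\in\mathcal P_s^n(j)\cap\Ko$ is the $j$-projection body of some $L\in\Ko$.
\end{lem}

\begin{proof}
Let $K_m\to K$, where $K_m$ is the $j$-projection body of $L_m$. The functions $\vol_k(L_m|\,\cdot\,)$ lie between two positive constants. If $b_1\ge\dots\ge b_n$ are the semi-axes of the John ellipsoid of $L_m$, it follows that $b_1\cdots b_k\le c_1$ and $b_{n-k+1}\cdots b_n\ge c_2$ with $c_1,c_2>0$ independent of $m$. Since $k<n$, we have $b_2\cdots b_k\ge b_{n-k+1}\cdots b_{n-1}$, and so $b_1/b_n\le c_1/c_2$. Together with $b_n^k\le c_1$ and $b_1^k\ge c_2$, this bounds all $b_i$ from above and below. By Blaschke's selection theorem, a subsequence of $(L_m)$ converges to the desired body.
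\end{proof}

Theorem \ref{thmA} and Lemma \ref{closed} already show that $\mathcal Z_s^n\not\subseteq\mathcal P_s^n(j)$ for $2\le j\le n-2$. For the stronger statement we use polytopes. The packing argument below goes back to Danzer and Gr\"unbaum \cite{DG} and was applied to neighborly polytopes by Linial and Novik \cite{LN}. The construction in part (b) is modelled on Milman's example for $j$-intersection bodies \cite{Mil}.

\begin{proof}[Proof of Theorem \ref{thmD}]
(a) Since $\mathcal P_s^n(j)$ is closed, it suffices to find dense subsets of $\mathcal Z^n_s$ and of $\mathcal K^n_s$ which avoid it.

Let $Z=\sum_{a=1}^N[-v_a,v_a]$, where $N>2^n$ and any $n$ of the $v_a$ are linearly independent. Such zonotopes are dense in $\mathcal Z_s^n$. Suppose that $Z\in\mathcal P_s^n(j)$, and call a subspace spanned by $j$ of the $v_a$ a \emph{flat}. By Lemma \ref{closed} and Theorem \ref{polytopes}, there is a polytope $L\in\Ko$ such that the union of its $j$-dimensional normal cones is the union of all flats.

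Let $\tau$ be a normal cone of $L$ of dimension $j+1$. It is pointed, so it has at least $j+1$ facets, and these span distinct flats. Therefore, the linear hull of $\tau$ is spanned by some of the $v_a$. Since $j+2\le n$, it contains exactly $j+1$ of them, and the only flats in it are the corresponding $j+1$ coordinate hyperplanes. Hence, $\tau$ is an orthant $\mathrm{pos}\{\pm v_{a_0},\dots,\pm v_{a_j}\}$. It follows that every $j$-dimensional normal cone is an orthant of a flat. As these cones cover the flats, every such orthant occurs.

Since $j\ge2$, passing to faces shows that $\mathrm{pos}\{v_a,-v_b\}$ is a normal cone of $L$ for all $a\ne b$. In particular, $h_L$ is linear on it. Put $p_a=v_a/h_L(v_a)$. Then $h_L(p_a-p_b)=2$ for $a\ne b$. If $L^*$ denotes the polar body, the $N$ translates $p_a+L^*$ thus have disjoint interiors and lie in $2L^*$. This gives $N\le2^n$, a contradiction.

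Next, origin-symmetric simplicial polytopes are dense in $\mathcal K_s^n$. Suppose that such a polytope $P$ belongs to $\mathcal P_s^n(j)$. Let $S$ be a $(j+1)$-face of $P$, and let $A$ be a facet of the simplex $S$, parallel to $F\in\Gr$. A relative interior point $u$ of $N(P,S)$ lies on the relative boundary of $N(P,A)\subseteq F^\bot$. By Lemma \ref{closed} and Theorem \ref{polytopes}, $u$ also lies in $N(P,A')$ for another $j$-face $A'$ parallel to $F$. Then $A$ and $A'$ are parallel facets of $S$, which is impossible.

\smallskip
(b) Let $\chi:\R\to[0,1]$ be smooth, with support in $[-1,1]$ and $\chi(0)=1$. For $0<\varepsilon<\frac14$, put
\[g(F)=1-2\chi\Big(\frac{s(F)-1/2}{\varepsilon}\Big),\qquad F\in\Gr.\]
If $F$ is uniformly distributed among the $j$-dimensional subspaces of $u^\bot$, then $s(F)=(1-(u\cdot e)^2)\beta$. Here $\beta$ has the beta distribution with parameters $j/2$ and $(k-1)/2$, which has no atoms since $k\ge2$. The event $|s(F)-\frac12|\le\varepsilon$ requires $1-(u\cdot e)^2\ge\frac14$ and then confines $\beta$ to an interval of length at most $8\varepsilon$. Its probability therefore tends to $0$ with $\varepsilon$, uniformly in $u$. The same holds for random $F\ni u$, because $s(F)=1-s(F^\bot)$ and $j\ge2$.

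By \eqref{radon}, the spherical parts of $\mathrm R^\bot g$ and $\mathrm Rg$ thus converge uniformly to positive constants as $\varepsilon\to0$. They are even functions of $u\cdot e$. For small $\varepsilon$, Proposition \ref{firey} provides bodies of revolution $K,L\in\Ko$ with
\[\Phi_j(K)=\mathrm R^\bot g\qquad\text{and}\qquad\Phi_k(L)=\mathrm Rg.\]
These bodies satisfy \eqref{scalar}, so $K\in\mathcal P_s^n(j)$ by Proposition \ref{revolution}.

Suppose that $\vol_j(K|\,\cdot\,)=\int|\cos(F,\cdot)|\,d\varrho(F)$ with $\varrho\ge0$. Applying \eqref{kubota} and \eqref{poly} to a unit cube in $F$ gives $\mathrm R^\bot|\cos(F,\cdot)|=\gamma\,\mathrm C\lambda_{F^\bot}$. Integrating over $F$ and using the injectivity of $\mathrm C$, we obtain $\Phi_j(K)=\mathrm R^\bot\varrho$. By Lemma \ref{zonal}, $\varrho$ and $g\,dF$ have the same image under $s$. But the image of $g\,dF$ is negative near $\frac12$. Hence, $K\notin\mathcal K_s^n(j)$.
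\end{proof}

Theorem \ref{thmB} holds for all pairs of bodies, but we have a criterion in terms of $K$ alone only in the smooth case, and we have not classified the polytopes in Theorem \ref{polytopes}. We leave these questions open.

\medskip
\noindent{\bf Open Problems} \emph{Let $2\le j\le n-2$.}
\begin{enumerate}
\item[(a)] Is there a version of Theorem \ref{thmC} without smoothness assumptions?
\item[(b)] For $n\ge5$, is every $n$-dimensional polytope in $\mathcal P_s^n(j)$ a direct sum of centrally symmetric polygons and segments? For polytope pairs which satisfy the defining identity for all $j$ at once, this is a theorem of Schneider \cite{Sch96}.
\end{enumerate}

\end{document}
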